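\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\la}{\lambda}
\newcommand{\tchi}{\tilde{\chi}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator*{\Avg}{Avg}

\begin{document}

\title{Point counts and $E$-polynomials of varieties of Stokes matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
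\maketitle

\begin{abstract}
A Stokes matrix is a unipotent upper triangular matrix $S$, regarded as a
bilinear form. For every size $n$ and every finite field of odd
characteristic we count (A) the Stokes matrices with a given Coxeter
polynomial $\det(tS+S^\tp)$ and (B) those in a given congruence class. For
$n=3$ the varieties in (A) are the Markoff surfaces. In general they are
finite unions of symplectic leaves of the Dubrovin--Ugaglia--Bondal Poisson
structure. We obtain the $E$-polynomials and the irreducible components of
all of them, singular or not, and we find that the generic one has Euler
characteristic $n!$. From (B) we deduce that the congruence class of a
random Stokes matrix equidistributes exponentially fast in $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $n\geq 1$, write $n=2m+\delta$ with $\delta\in\{0,1\}$ and
put $N=\binom n2$. No field below has characteristic $2$.

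Denote by $U\subset\GL_n$ the group of unipotent upper triangular matrices,
whose elements we call \emph{Stokes matrices}. The group $\GL_n$ acts on
invertible matrices by congruence, $A\mapsto gAg^\tp$, and this action
preserves the \emph{Coxeter polynomial}
$$
p_A(t):=\det\left(t+AA^{-\tp}\right).
$$
It is monic and palindromic of degree $n$. To any such polynomial $p$ we
attach the affine variety
$$
V_p:=\left\{S\in U\;\middle|\;\det(tS+S^\tp)=p(t)\right\}.
$$
For instance, if $n=3$ and $p=(t+1)(t^2-(k-2)t+1)$, then $V_p$ is the
Markoff surface
\begin{equation}\label{markoff}
x_1^2+x_2^2+x_3^2-x_1x_2x_3=k .
\end{equation}

Stokes matrices are the monodromy data of semisimple Frobenius
manifolds~\cite{Du} and the Gram matrices of exceptional collections. The
space $U$ has a Poisson structure~\cite{Du,Ug,Boa,Bon} whose symplectic
leaves are the connected components of its intersections with the congruence
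classes. Thus $V_p$ is a finite union of leaves. For $n=3,4$ one can study
$V_p$ by means of $\SL_2$-character varieties~\cite{FW}. For $n\geq 5$
neither its number of points over $\F_q$ nor its $E$-polynomial seems to
have been known, even for generic $p$ (see Remark~\ref{earlier}).

We solve two counting problems over $\F_q$, for all $n$ and all odd $q$:

\medskip
(A) the Coxeter polynomial of $S$ is prescribed;

\smallskip
(B) the congruence class of $S$ is prescribed.
\medskip

Both rest on a mass formula (Theorem~\ref{mass}) for the extension of
$\GL_n(\F_q)$ by the involution $g\mapsto g^{-\tp}$. It evaluates the sum
over $U$ of every irreducible character of the non-trivial coset.

For a partition $\la$ we write $\chi^\la$ for the corresponding character of
the symmetric group, $f^\la$ for its degree and $c(\la)$ for the sum of the
contents $j-i$ of the boxes $(i,j)$ of $\la$. For a bipartition $(\la,\mu)$
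of $n$ put
$$
f^{\la,\mu}:=\binom{n}{|\mu|}f^\la f^\mu,\qquad
c(\la,\mu):=c(\la)+c(\mu).
$$
The order-reversing permutation, on any number of letters, is denoted by
$w_0$. The quadratic character of $\F_q^\times$ is denoted by $\eta$, and
$\eta(0)=0$.

\subsection{Number of points and $E$-polynomials in case (A)}

Let $\Gamma_m\simeq(\Z/2\times\Z/2)\wr S_m$ be the group of transformations
of $\mathbb{G}_m^m$ generated by the permutations of the coordinates and the
maps $z_i\mapsto\pm z_i^{\pm1}$. Over an algebraically closed field we may
write
\begin{equation}\label{roots}
p(t)=(t+1)^\delta\prod_{i=1}^m(t-z_i^2)(t-z_i^{-2}),
\end{equation}
and the possible $z=(z_1,\dots,z_m)$ form one $\Gamma_m$-orbit.

A cycle of $\gamma\in\Gamma_m$ has \emph{type} $(k,a,s)$, where $a,s=\pm1$,
if it has length $k$ and $\gamma^k$ acts on each of its coordinates by
$z\mapsto az^s$. For each bipartition $(\la,\mu)$ of $n$ we define a class
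function $X^{\la,\mu}$ on $\Gamma_m$. If $m=0$, it is $1$ when $\mu$ is
empty and $0$ otherwise. If $\gamma$ consists of a cycle of type $(k,a,s)$
and an element $\gamma'\in\Gamma_{m-k}$, then
\begin{equation}\label{MN}
X^{\la,\mu}(\gamma)=
\sum_{\xi\subset\la}(-1)^{\hgt\xi}s^{e(\xi)}X^{\la-\xi,\mu}(\gamma')
+a\sum_{\xi\subset\mu}(-1)^{\hgt\xi}s^{e(\xi)}X^{\la,\mu-\xi}(\gamma').
\end{equation}
Here $\xi$ runs over the rim hooks with $2k$ boxes, $\hgt\xi$ is one less
than the number of rows of $\xi$, and $e(\xi)$ is $n-1$ minus the largest
content in $\xi$. The result does not depend on the order in which the
cycles are removed (Lemma~\ref{wreath}). If the cycles of $\gamma$ have
types $(k_j,a_j,s_j)$, put
\begin{equation}\label{Xi}
D_\gamma(q):=\prod_j(q^{k_j}-s_j),\qquad
\Xi_n(\gamma;q):=\frac{1}{D_\gamma(q)}\sum_{(\la,\mu)}
f^{\la,\mu}\,X^{\la,\mu}(\gamma)\,q^{(N+c(\la,\mu))/2}.
\end{equation}

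Our main result, proved in \S\ref{pf-count}, is as follows. The symbol
$\Avg$ stands for the arithmetic mean.

\begin{theorem}\label{count}
Each $\Xi_n(\gamma;q)$ belongs to $\Z[q]$. Let $q$ be a power of an odd
prime, let $p\in\F_q[t]$ be any monic palindromic polynomial of degree $n$
and choose $z$ as in~\eqref{roots}. Then
$$
|V_p(\F_q)|=\Avg_{\gamma z=z^q}\ \Xi_n(\gamma;q),
$$
the mean being taken over the $\gamma\in\Gamma_m$ that send $z$ to
$z^q=(z_1^q,\dots,z_m^q)$.
\end{theorem}

When $p$ is separable there is only one such $\gamma$. Over the complex
numbers we obtain the next statement (see \S\ref{pf-geom}).

\begin{theorem}\label{geom}
Let $p\in\C[t]$ be monic and palindromic of degree $n$, and let $\Gamma_z$
be the stabilizer of $z$ in $\Gamma_m$.

(i) The variety $V_p$ has polynomial count and its $E$-polynomial is
$$
E(V_p;q)=\Avg_{\gamma\in\Gamma_z}\ \Xi_n(\gamma;q).
$$

(ii) The variety $V_p$ is a complete intersection of dimension $N-m$. It is
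irreducible if $p(-1)=0$, and in particular if $n$ is odd. Otherwise it has
two irreducible components, which are isomorphic and are distinguished by
the sign of $\Pf(S-S^\tp)$.

(iii) Put $Z_k(q):=\sum_{|\la|=k}f^\la\chi^\la(w_0)\,q^{c(\la)/2}$. If $p$
is separable, then $E(V_p;q)$ is the palindromic polynomial
$$
E_n(q):=\frac{q^{N/2}}{(q-1)^m}\sum_{h=0}^m
\binom{n}{2h}\binom mh Z_{n-2h}(q)\,Z_{2h}(q).
$$

(iv) If $z_i^4\neq1$ for all $i$, the Euler characteristic of $V_p$ is
$n!/|\Gamma_z|$. In particular it is $n!$ when $p$ is separable.
\end{theorem}

Here are some special cases.

\bigskip
\noindent (i) $n=3$.

\medskip
For every $k\in\F_q$ the number of points of the surface~\eqref{markoff} is
$$
q^2+1+q\,\bigl(3+\eta(k)\bigr)\,\eta(k-4).
$$

\bigskip
\noindent (ii) One cycle.

\medskip
Let $n=2m\geq4$ and $p(t)=t^mP(t+t^{-1})$ with $P\in\F_q[y]$ irreducible.
Then $\gamma$ is a single cycle, with $a=\eta(p(-1))$, and $s=-1$ or $1$
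according as $p$ is irreducible or not. Only hooks contribute
to~\eqref{Xi}, and the binomial theorem gives
$$
|V_p(\F_q)|=(1+a)(q^m-s)^{n-2}.
$$

\bigskip
\noindent (iii) A singular fibre.

\medskip
Let $p=(t-1)^4$, the Coxeter polynomial of a full exceptional collection on
$\mathbb{P}^3$. The mean is over a group of order $8$, and
$|V_p(\F_q)|=2(q^4+4q^2+1)$.

\bigskip
\noindent (iv) Generic fibres.
\begin{align*}
E_3(q)&=q^2+4q+1,\\
\tfrac12E_4(q)&=q^4+2q^3+6q^2+2q+1,\\
E_5(q)&=q^8+2q^7+8q^6+34q^5+30q^4+34q^3+8q^2+2q+1,\\
\tfrac12E_6(q)&=q^{12}+3q^{11}+6q^{10}+5q^9+45q^8+108q^7+24q^6\\
&\qquad+108q^5+45q^4+5q^3+6q^2+3q+1.
\end{align*}

\begin{remark}\label{earlier}
(i) Point counts for cubic surfaces of Markoff type go back to
Carlitz~\cite{Ca}. For $n=4$, Fan and Whang~\cite{FW} relate $V_p$ to the
$\SL_2$-character varieties of a torus with two boundary components. In this
way $E_4$ can also be read off from the character table of $\SL_2(\F_q)$.

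(ii) Up to the action of the diagonal sign changes, the spaces considered
here are twisted wild character varieties in the sense of Boalch and
Yamakawa~\cite{BY}, the twist being the outer automorphism of $\GL_n$.
Hausel, Mereb and Wong~\cite{HMW} computed $E$-polynomials of wild character
varieties with no twist. Shu~\cite{Shu2} did so for tame ones with this
twist. Neither setting contains $V_p$.

(iii) Theorem~\ref{geom} does not give the Betti numbers of $V_p$, and we
leave them undetermined. We do not treat even $q$.
\end{remark}

\subsection{Number of points in case (B)}

Put $G=\GL_n(\F_q)$ and $\sigma(g)=g^{-\tp}$. Let $\pi_\la$ be the unipotent
representation indexed by $\la$, a single row giving the trivial one. Let
$\pi_{\la,\mu}$ be the irreducible representation of $G$ parabolically
induced from $\pi_\la\boxtimes(\pi_\mu\otimes\eta\circ\det)$. It has two
extensions to $G\rtimes\langle\sigma\rangle$, one of which is singled out in
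Theorem~\ref{mass}. We write $\tchi_{\la,\mu}(A)$ for the trace of $A\sigma$
in that extension. The next theorem is proved in \S\ref{pf-class}.

\begin{theorem}\label{class}
(i) Let $A\in G$ and let $\Aut(A)$ be its stabilizer under congruence. The
number of Stokes matrices congruent to $A$ is
$$
\frac1{|\Aut(A)|}\sum_{(\la,\mu)}f^{\la,\mu}\,
q^{(N+c(\la,\mu))/2}\,\tchi_{\la,\mu}(A).
$$

(ii) Consider the congruence class of a uniformly random Stokes matrix, and
that of a uniformly random element of $G$ with square determinant. Their
distributions are at total variation distance $O(nq^{(1-n)/2})$, with an
absolute implied constant.
\end{theorem}

\begin{remark}
Without the triangularity condition, the matrices $A$ with given
$AA^{-\tp}$ were counted by Gow~\cite{Gow}, and the statistics of congruence
classes were studied by Fulman and Guralnick~\cite{FG}. The functions
$\tchi_{\la,\mu}$ were computed by Waldspurger~\cite{Wa}. We use a part of
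his theorem for Theorems~\ref{count} and~\ref{geom}, but not for
Theorem~\ref{class}.
\end{remark}

\section{Preliminaries}

\subsection{Rim hooks and wreath products}

\begin{lemma}\label{wreath}
(i) The function $X^{\la,\mu}$ is well defined. It is non-zero exactly when
the $2$-core of $\la$ has $\delta$ boxes and that of $\mu$ is empty. Up to
sign, the non-zero $X^{\la,\mu}$ are the irreducible characters of
$\Gamma_m$, each occurring once.

(ii) The restriction of such a character to $\Gamma_{m-1}$ is multiplicity
free, and its constituents correspond to the bipartitions obtained by
removing a domino. If two distinct irreducible characters have the same
restriction, then either $m=1$, or $m=2$ and they are linear and differ by
the sign character of $S_2$.

(iii) If every cycle of $\gamma$ has $a_j=s_j=1$, then
$$
X^{\la,\mu}(\gamma)=\sum_I
\chi^\la\bigl((2k_j)_{j\notin I},1^\delta\bigr)\,
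\chi^\mu\bigl((2k_j)_{j\in I}\bigr),
$$
where $I$ runs over the sets of cycles with $\sum_{j\in I}2k_j=|\mu|$. In
particular, for $|\mu|=2h$,
\begin{equation}\label{X1}
X^{\la,\mu}(1)=\binom mh\chi^\la(w_0)\chi^\mu(w_0).
\end{equation}
\end{lemma}

\begin{proof}
We use the abacus with two runners~\cite[\S2.7]{JK}. The rim hooks $\xi$ of
$\la$ with $2k$ boxes correspond to the rim hooks $\bar\xi$ with $k$ boxes
in the $2$-quotient of $\la$. The parity of the largest content in $\xi$
tells which component contains $\bar\xi$. Moreover
$(-1)^{\hgt\xi}=\epsilon(\la)\epsilon(\la-\xi)(-1)^{\hgt\bar\xi}$, where
$\epsilon$ is the $2$-sign. After multiplication by
$\epsilon(\la)\epsilon(\mu)$, formula~\eqref{MN} therefore becomes the
Murnaghan--Nakayama rule for $\Gamma_m$ (see \cite[Ch.~I, App.~B]{Mac}). The
four components of the two $2$-quotients carry the four characters
$1,s,a,as$ of $\Z/2\times\Z/2$. This gives (i) and the first half of (ii).

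Two distinct multipartitions of $m$ have at most one common predecessor. If
they have the same predecessors, each of them is thus a single rectangle.
For $m\geq2$ the two rectangles lie in the same component and agree once the
corner is removed, so they are $(2)$ and $(1^2)$. This proves (ii). Part
(iii) is the Murnaghan--Nakayama rule for symmetric groups.
\end{proof}

The contents of a domino have odd sum, and $N\equiv m \bmod 2$. Hence
$N+c(\la,\mu)$ is even whenever $X^{\la,\mu}\neq0$, and $\Xi_n(\gamma;q)$ is
a rational function of $q$.

\subsection{Twisted characters}

Until \S\ref{pf-geom} we write $U$ for $U(\F_q)$ and $T$ for the diagonal
subgroup of $G$. We identify permutations with permutation matrices.

Since $g(A\sigma)g^{-1}=gAg^\tp\sigma$, the map $A\mapsto A\sigma$
identifies congruence classes with $G$-conjugacy classes in the coset
$G\sigma$. Choose an extension to $G\rtimes\langle\sigma\rangle$ of each
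$\sigma$-stable irreducible representation of $G$, and let $\tchi(A)$ be the
trace of $A\sigma$. The other extension gives $-\tchi$. The functions
$\tchi$ form an orthonormal basis of the space of congruence invariant
functions, for the product
$\langle f,f'\rangle=|G|^{-1}\sum_Af(A)\overline{f'(A)}$. In this section
the choice of extensions is arbitrary.

The $\pi_{\la,\mu}$ are called \emph{quadratic-unipotent}. They are
$\sigma$-stable, and they are exactly the irreducible $\pi$ for which
$\pi^U$ contains a character $\theta$ of $T$ with $\theta^2=1$. For
$\pi=\pi_{\la,\mu}$ we have a decomposition into $T$-eigenspaces
\begin{equation}\label{weights}
\pi^U=\bigoplus_\theta\pi^U_\theta,\qquad \dim\pi^U_\theta=f^\la f^\mu,
\end{equation}
where $\theta$ runs over the elements of $\{1,\eta\}^n$ having $|\mu|$
entries equal to $\eta$. So $\dim\pi^U=f^{\la,\mu}$.

\begin{lemma}\label{jacquet}
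Let $\pi=\pi_{\la,\mu}$ and suppose that $p_A$ is separable.

(i) If $A\sigma$ normalizes a subgroup $U'$ of $U$, then
$\tchi_{\la,\mu}(A)$ is the trace of $A\sigma$ on $\pi^{U'}$.

(ii) Let $1\leq k\leq m$, and let $U'$ be the unipotent radical of the
standard parabolic subgroup with Levi factor
$L=\GL_k\times\GL_{n-2k}\times\GL_k$. If
$$
A=\begin{pmatrix}0&0&-g\\0&A'&0\\1&0&0\end{pmatrix},\qquad
g\in\GL_k(\F_q),
$$
then the roots of $p_A$ are those of $p_{A'}$ and the eigenvalues of $g$ and
$g^{-1}$, and
$$
\tchi_{\la,\mu}(A)=\sum_{\rho,\la',\mu'}\kappa(\rho;\la',\mu')\,
\chi_\rho(g)\,\tchi_{\la',\mu'}(A').
$$
Here $\rho$ runs over the quadratic-unipotent representations of
$\GL_k(\F_q)$. The coefficient $\kappa(\rho;\la',\mu')$ is an integer,
independent of $g$ and $A'$, congruent modulo $2$ to the multiplicity of
$\rho\boxtimes\pi_{\la',\mu'}\boxtimes\rho$ in $\pi^{U'}$.
\end{lemma}

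\begin{proof}
The square of $A\sigma$ is $AA^{-\tp}$, which has distinct eigenvalues and
so commutes with no non-trivial unipotent element. The $U'$-conjugates of
$A\sigma$ therefore fill the coset $U'A\sigma$. Averaging over this coset
gives (i).

For (ii), the claim about the roots is a direct computation. Write
$A\sigma=\diag(-g,A',1)\,\omega$, where $\omega$ is the product of $\sigma$
and the permutation exchanging the two outer blocks. It is an involution
which normalizes $U'$ and acts on $L$ by
$(g_1,g',g_2)\mapsto(\sigma g_2,\sigma g',\sigma g_1)$. Only the
$\omega$-stable isotypic components of the $L$-module $\pi^{U'}$ contribute
to the trace. They have the form
$M\otimes(\rho\boxtimes\pi_{\la',\mu'}\boxtimes\rho^\sigma)$ with $\rho$
quadratic-unipotent, so that $\rho^\sigma\simeq\rho$. Let $\omega$ act on
the triple product by exchanging the outer factors, and by the chosen
extension in the middle. It then acts on $M$ by an involution, whose trace
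is an integer congruent to $\dim M$. The component contributes this integer
times $\chi_\rho(-g)\tchi_{\la',\mu'}(A')$, and
$\chi_\rho(-g)=\pm\chi_\rho(g)$ with a sign depending only on $\rho$.
\end{proof}

\subsection{Deligne--Lusztig functions}

Let $W_m=\Gamma_m/\{\pm1\}^m$ be the hyperoctahedral group. It acts on the
coordinates $\tau_i=z_i^2$ by permutations and inversions. For $w\in W_m$
put
$$
S_w:=\{\tau\in(\overline{\F}_q^{\,\times})^m\mid \tau^q=w\tau\}.
$$
Given $\tau\in S_w$, choose square roots $z_i$ of the $\tau_i$ and let
$p_\tau$ be the polynomial~\eqref{roots}. There is a unique
$\gamma\in\Gamma_m$ above $w$ with $z^q=\gamma z$. Its conjugacy class
$\gamma(w,\tau)$ does not depend on the square roots, and
$|S_w|=D_\gamma(q)$. The group $S_w$ is a product of cyclic groups, one for
each cycle, and the signs $a_j$ are the quadratic characters of the factors.

The involution $\sigma_0:=w_0\sigma$ normalizes $U$ and the diagonal torus
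$\mathbf T$. The Coxeter polynomial of $\diag(x_1,\dots,x_n)w_0$ is $p_\tau$
with
\begin{equation}\label{tau}
\tau_i=-x_i/x_{n+1-i}.
\end{equation}
Each $w\in W_m$ determines a conjugate of the coset $\mathbf T\sigma_0$
defined over $\F_q$, and~\eqref{tau} maps its rational points onto $S_w$
with fibres of equal size. For a function $\theta$ on $S_w$, let
$R_w(\theta)$ be the Deligne--Lusztig induction of its pull-back, as defined
by Digne and Michel~\cite{DM}. This is a congruence invariant function on
$G$ which depends only on the $W_m$-orbit of $(w,\theta)$.

We need the following standard properties~\cite[\S\S2, 4]{DM}. The first
applies because $p_A$ depends only on the semisimple part of $A\sigma$. The
second is the disjointness of Lusztig series.

\medskip
(DL1) Let $f$ be a function of the Coxeter polynomial and put
$f_w(\tau)=f(p_\tau)$. Then
$$
f=\Avg_{w\in W_m}R_w(f_w),\qquad
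\langle R_w(\theta),f\rangle=\Avg_{\tau\in S_w}
\theta(\tau)\overline{f_w(\tau)}.
$$

(DL2) If $\theta$ is a character of $S_w$ with $\theta^2\neq1$, then
$R_w(\theta)$ is orthogonal to every $\tchi_{\la,\mu}$.
\medskip

For an irreducible character $\varphi$ of $\Gamma_m$ put
$$
R_\varphi:=\Avg_{w\in W_m}R_w\bigl(\varphi(\gamma(w,\cdot))\bigr).
$$
By Clifford theory $\varphi$ corresponds to an integer $h$ and an
irreducible character $\varphi_0$ of $W_{m-h}\times W_h$. Then $R_\varphi$
is the usual almost character, namely the mean of
$\varphi_0(w)R_w(\theta_w)$ over $W_{m-h}\times W_h$, where $\theta_w$ is
the product of the signs $a_j$ over the cycles in $W_h$. In particular the
$R_\varphi$ span the same space as the $R_w(\theta)$ with $\theta^2=1$.

The next statement is the part of the main theorem of~\cite{Wa} in which the
cuspidal support is a torus; see also~\cite{Shu1}.

\begin{theorem}[Waldspurger]\label{wald}
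Let $q$ be odd and sufficiently large with respect to $n$. Each $R_\varphi$
equals some $\tchi_{\la,\mu}$ up to a scalar of modulus $1$, and distinct
$\varphi$ give distinct bipartitions.
\end{theorem}

We do not quote the scalars or the labels. They depend on normalizations
(changing the extension of $\theta_w$ to the coset twists $\varphi_0$ by a
linear character), and we determine them directly in \S\ref{values}.

Let $1_p$ be the characteristic function of $\{A\in G\mid p_A=p\}$. If $p_A$
is separable, let $\gamma_A$ be the class of the unique $\gamma$ with
$\gamma z=z^q$.

\begin{corollary}\label{Y}
For $q$ large there are class functions $Y^{\la,\mu}$ on $\Gamma_m$ with the
following properties.

(i) Up to scalars of modulus $1$, the non-zero $Y^{\la,\mu}$ are the
irreducible characters of $\Gamma_m$, each occurring once.

(ii) For every $p$ we have
$\langle\tchi_{\la,\mu},1_p\rangle=\Avg_{\gamma z=z^q}
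Y^{\la,\mu}(\gamma)/D_\gamma(q)$.

(iii) If $|\mu|$ is even and $p_A$ is separable, then
$\tchi_{\la,\mu}(A)=Y^{\la,\mu}(\gamma_A)$.
\end{corollary}

\begin{proof}
Put $Y^{\la,\mu}=\epsilon\varphi$ if $\tchi_{\la,\mu}=\epsilon R_\varphi$
for a scalar $\epsilon$, and $Y^{\la,\mu}=0$ if there is no such $\varphi$.
Then (i) is Theorem~\ref{wald}.

If $Y^{\la,\mu}=0$, then $\tchi_{\la,\mu}$ is orthogonal to every
$R_\varphi$. By (DL2) it is orthogonal to every $R_w(\theta)$, and by (DL1)
to $1_p$. In the other case we use (DL1) to write
$$
\langle R_\varphi,1_p\rangle=\frac1{|W_m|}\sum_{w}\
\sum_{\tau\in S_w,\ p_\tau=p}\frac{\varphi(\gamma(w,\tau))}{|S_w|}
=\frac1{|\Gamma_m|}\sum_{(\gamma,z)}\frac{\varphi(\gamma)}{D_\gamma(q)}.
$$
The last sum is over the pairs with $z$ satisfying~\eqref{roots} and
$\gamma z=z^q$. These $z$ form one orbit and there are $|\Gamma_m|$ pairs,
which proves (ii).

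Suppose that $p_A=p$ is separable. Under $AA^{-\tp}$ the form $A$ splits
into hyperbolic pieces, Hermitian forms of rank one over finite fields, and
a line if $n$ is odd. The pieces of the first two kinds are determined by
$p$. Hence $A$ is determined by $p$ up to congruence and multiplication by a
scalar. Since
$\tchi_{\la,\mu}(xA)=\eta(x)^{|\mu|}\tchi_{\la,\mu}(A)$, for $|\mu|$ even
the function $\tchi_{\la,\mu}$ is constant on the support of $1_p$. Its
value there is $\langle\tchi_{\la,\mu},1_p\rangle/\langle1,1_p\rangle$. The
displayed formula with $\varphi=1$ gives
$\langle1,1_p\rangle=1/D_{\gamma_A}(q)$, and (iii) follows.
\end{proof}

\section{Stokes matrices in a congruence class}

\subsection{The half twist}

Put $e=|U|^{-1}\sum_{u\in U}u$. For the simple transpositions $s_i$ put
$g_i=q^{1/2}es_ie$. These are invertible elements of the Yokonuma--Hecke
algebra $e\C[G]e$. They satisfy the braid relations and, together with $T$,
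generate the algebra. The image of the half twist is
$$
\Delta:=q^{N/2}ew_0e.
$$
The next lemma is an instance of the structure theory of this algebra, for
which see~\cite{JP}. The use of such traces of braids to count points is
familiar for connected groups; see for example~\cite{Tr}.

\begin{lemma}\label{twist}
Let $\pi=\pi_{\la,\mu}$.

(i) The element $\Delta^2$ acts on $\pi^U$ by the scalar $q^{c(\la,\mu)}$.

(ii) If $|\mu|=2h$ and $\theta$ in~\eqref{weights} is fixed by $w_0$, the
trace of $\Delta$ on $\pi^U_\theta$ is
$$
\eta(-1)^h\,\chi^\la(w_0)\chi^\mu(w_0)\,q^{c(\la,\mu)/2}.
$$
\end{lemma}

\begin{proof}
The element $g_i$ maps $\pi^U_\theta$ to $\pi^U_{s_i\theta}$. We have
$g_i^2=\sum_{x\in\F_q}eu_i(x)e$, where $u_i(x)$ is the elementary matrix
with entry $x$ in position $(i+1,i)$. For $x\neq0$,
$$
\begin{pmatrix}1&0\\x&1\end{pmatrix}=
\begin{pmatrix}1&x^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}0&-x^{-1}\\x&0\end{pmatrix}
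\begin{pmatrix}1&x^{-1}\\0&1\end{pmatrix}.
$$
If $\theta_i\neq\theta_{i+1}$, the term indexed by $x\neq0$ therefore acts
on $\pi^U_\theta$ as $\eta(x)$ times a fixed operator. These terms cancel,
so that $g_i^2=1$ on $\pi^U_\theta$.

Colour the strands of a braid by the entries of $\theta$. We have shown that
switching a crossing between strands of different colours does not change
the action. So we may assume that the strands of colour $1$ always pass over
those of colour $\eta$. It follows that a braid preserving $\theta$ acts on
$\pi^U_\theta$ as a conjugate of the action of $\beta_1\times\beta_2$ on
$\pi^U_{\theta_0}$. Here $\beta_1,\beta_2$ are its two monochromatic
sub-braids and $\theta_0=(1,\dots,1,\eta,\dots,\eta)$.

Now $\pi^U_{\theta_0}=H_\la\otimes H_\mu$, where $H_\la$ is the simple module
of the Iwahori--Hecke algebra, normalized so that the generators have
eigenvalues $q^{1/2}$ and $-q^{-1/2}$. Each generator of the second braid
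group acts with an extra factor $\eta(\det s_i)=\eta(-1)$. On $H_\la$ the
full twist is the scalar $q^{c(\la)}$ and the half twist has trace
$\chi^\la(w_0)q^{c(\la)/2}$, see~\cite[\S9.2]{GP}. The sub-braids of a full
or half twist are again full or half twists. Finally, a full twist has an
even number of crossings, and the half twist on $2h$ strands has $h(2h-1)$.
\end{proof}

\subsection{Mass formula}

\begin{theorem}\label{mass}
Let $\pi$ be a $\sigma$-stable irreducible representation of $G$. If $\pi$
is not quadratic-unipotent, then $\sum_{S\in U}\tchi(S)=0$. If
$\pi=\pi_{\la,\mu}$, then for exactly one of the two extensions
\begin{equation}\label{massf}
\sum_{S\in U}\tchi_{\la,\mu}(S)=f^{\la,\mu}\,q^{(N+c(\la,\mu))/2}.
\end{equation}
For this extension $\tchi_{\la,\mu}$ is real valued, and $\sigma_0$ acts on
$\pi^U$ as $q^{-c(\la,\mu)/2}\Delta$.
\end{theorem}

\begin{proof}
The sum is $q^N$ times the trace of $e\sigma$, which is the trace on $\pi^U$
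of
$$
J:=e\sigma e=q^{-N/2}\Delta\sigma_0.
$$
We have $Jx=x^{-1}J$ for $x\in T$. So $J$ sends the $\theta$-eigenspace to
the $\theta^{-1}$-eigenspace, and its trace vanishes unless $\pi$ is
quadratic-unipotent.

Let $\pi=\pi_{\la,\mu}$. By~\eqref{weights}, $J$ commutes with $T$ on
$\pi^U$. It also commutes with every $g_i$, because
$\sigma_0g_i=g_{n-i}\sigma_0$ and $\Delta g_{n-i}=g_i\Delta$. As $\pi^U$ is
a simple $e\C[G]e$-module, $J$ is a scalar. Since $\sigma_0$ is an
involution commuting with $\Delta$, Lemma~\ref{twist}(i) gives
$J^2=q^{c(\la,\mu)-N}$.

Changing the extension changes the sign of $J$, and we choose the one with
$J>0$. This gives~\eqref{massf} and $\Delta\sigma_0=q^{c(\la,\mu)/2}$. The
complex conjugate representation also extends $\pi_{\la,\mu}$ and
satisfies~\eqref{massf}, so it is the same extension.
\end{proof}

From now on we use these extensions.

\begin{corollary}\label{split}
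For $q$ large and $|\mu|$ even we have $Y^{\la,\mu}(1)=X^{\la,\mu}(1)$.
\end{corollary}

\begin{proof}
Let $|\mu|=2h$. Choose $x\in T$ such that the $\tau_i$ of~\eqref{tau} are
squares and $A=xw_0$ has separable Coxeter polynomial. Then $\gamma_A=1$. By
Corollary~\ref{Y}(iii), Lemma~\ref{jacquet}(i) and Theorem~\ref{mass}, the
number $Y^{\la,\mu}(1)$ is the trace of $q^{-c(\la,\mu)/2}x\Delta$ on
$\pi^U$. Only the $\binom mh$ characters $\theta$ fixed by $w_0$ contribute.
Each of them has $\theta(x)=\eta(-1)^h$, because
$\eta(x_ix_{n+1-i})=\eta(-\tau_i)=\eta(-1)$. Now compare
Lemma~\ref{twist}(ii) with~\eqref{X1}.
\end{proof}

\subsection{Proof of Theorem~\ref{class}}\label{pf-class}

Expanding a congruence invariant function $f$ in the basis of the $\tchi$,
we get from Theorem~\ref{mass}
\begin{equation}\label{expand}
\sum_{S\in U}f(S)=\sum_{(\la,\mu)}f^{\la,\mu}\,q^{(N+c(\la,\mu))/2}\,
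\langle f,\tchi_{\la,\mu}\rangle.
\end{equation}
Part (i) is the case where $f$ is the characteristic function of a class.

By (i), the class of a random Stokes matrix has density
$$
\sum_{(\la,\mu)}f^{\la,\mu}\,q^{(c(\la,\mu)-N)/2}\,\tchi_{\la,\mu}
$$
with respect to the class of a random element of $G$. The two bipartitions
consisting of a single row contribute $1+\eta\circ\det$. This is the density
for a random matrix with square determinant. By orthonormality and the
Cauchy--Schwarz inequality, it remains to prove that
\begin{equation}\label{tail}
\sum (f^{\la,\mu})^2q^{c(\la,\mu)-N}=O(n^2q^{1-n}),
\end{equation}
where the sum is over all other bipartitions.

Suppose that the longest row of $(\la,\mu)$ has $n-r$ boxes, with $r\geq1$.
Since $c(\la)\leq\sum_i\binom{\la_i}2$, the number $N-c(\la,\mu)$ is at
least the number of pairs of boxes lying in different rows. Hence
$$
N-c(\la,\mu)\geq r\max(n-r,n/2).
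$$
The number $f^{\la,\mu}$ counts standard bitableaux. So it is at most
$\binom nr$ times the same number for the bipartition of $r$ left by
deleting a longest row. The squares of the latter numbers add up to
$2^rr!$, so the sum of the $(f^{\la,\mu})^2$ for given $r$ is at most
$2(2n^2)^r/r!$.

The terms of~\eqref{tail} with $r=1$ thus contribute at most $4n^2q^{1-n}$,
and those with $r=2$ at most $4n^4q^{-\max(2n-4,n)}$. Those with $r\geq3$
contribute at most $y^3\exp(y)$, where $y=2n^2q^{-n/2}$ is bounded for
$q\geq3$. All three bounds are $O(n^2q^{1-n})$. \qed

\section{Stokes matrices with given Coxeter polynomial}

\subsection{Character values}\label{values}

For $q$ large, formula~\eqref{expand} and Corollary~\ref{Y}(ii) give
\begin{equation}\label{withY}
|V_p(\F_q)|=\Avg_{\gamma z=z^q}\ \frac1{D_\gamma(q)}\sum_{(\la,\mu)}
f^{\la,\mu}\,Y^{\la,\mu}(\gamma)\,q^{(N+c(\la,\mu))/2}.
\end{equation}
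For any $\gamma$ the equation $z^q=\gamma z$ has $D_\gamma(q)$ solutions,
and only $O(q^{m-1})$ of them give an inseparable polynomial. So for $q$
large every class of $\Gamma_m$ is of the form $\gamma_A$.

\begin{proposition}\label{XY}
For $q$ large with respect to $n$ we have $Y^{\la,\mu}=X^{\la,\mu}$ for
every bipartition of $n$.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. By
Lemma~\ref{wreath}(i) and Corollary~\ref{Y}(i), there are as many non-zero
functions $X$ as non-zero functions $Y$. It is therefore enough to treat the
bipartitions with $X^{\la,\mu}\neq0$. For these $|\mu|$ is even.

Apply Lemma~\ref{jacquet}(ii) with $k=1$. The multiplicity of
$1\boxtimes\pi_{\la',\mu}\boxtimes1$ is the number of standard tableaux of
shape $\la/\la'$. This is $1$ if $\la/\la'$ is a domino, and $0$ or $2$
otherwise. The same holds for $\eta\boxtimes\pi_{\la,\mu'}\boxtimes\eta$ and
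$\mu/\mu'$, and no other terms occur. If $\gamma$ consists of
$\gamma'\in\Gamma_{m-1}$ and a cycle of type $(1,a,1)$, then
Corollary~\ref{Y}(iii) and the induction hypothesis give
\begin{equation}\label{branch}
Y^{\la,\mu}(\gamma)=\sum_{\la'}\kappa_{\la'}X^{\la',\mu}(\gamma')
+a\sum_{\mu'}\kappa_{\mu'}X^{\la,\mu'}(\gamma').
\end{equation}
The coefficients are integers, and they are odd exactly when a domino has
been removed. It follows that $Y^{\la,\mu}\neq0$. So
$Y^{\la,\mu}=\epsilon\varphi$ with $|\epsilon|=1$ and $\varphi$ irreducible.

The restriction of $\varphi$ to $\Gamma_{m-1}$ is multiplicity free. Hence
the terms of~\eqref{branch} with even coefficient vanish. Writing
$X^{\la,\mu}=\pm\psi$ with $\psi$ irreducible, we see that $\varphi$ and
$\psi$ have the same restriction. By Corollary~\ref{split} it remains to
show that $\varphi=\psi$. Lemma~\ref{wreath}(ii) leaves two cases.

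\medskip
\noindent(a) $m=1$. The group $\Gamma_1$ has the four characters
$1,s,a,as$. By~\eqref{branch}, the two bipartitions with $|\mu|=0$ give $1$
and $s$ in some order, and the two with $|\mu|=2$ give $a$ and $as$. There
are thus $i,j\in\{0,1\}$ such that $Y=s^iX$ for the first pair and $Y=s^jX$
for the second. For separable $p$, formula~\eqref{withY} becomes
$$
|V_p(\F_q)|=\begin{cases}
s^i+s^ja,&n=2,\\
s^i(q^2+sq+1)+3s^jasq,&n=3.
\end{cases}
$$
We compare this with a direct count. For $n=2$ the equation of $V_p$ is
$x^2=(z+z^{-1})^2$, which has $1+a$ solutions.

For $n=3$ we have $a=\eta(k)$ and $as=\eta(k-4)$ in~\eqref{markoff}. Fix
$x_1$. If $x_1=\pm2$ there are $q+q\eta(k-4)$ solutions. Otherwise there are
$q-\eta(x_1^2-4)$, to which one adds $q\eta(k-4)$ when $x_1^2=k$. Since
$\sum_x\eta(x^2-4)=-1$, the total is
$$
q^2+1+q\bigl(3+\eta(k)\bigr)\eta(k-4)=q^2+sq+1+3asq.
$$
Taking $s=-1$ and both values of $a$, we find $i=j=0$ for both values of
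$n$.

\medskip
\noindent(b) $m=2$ and $\psi$ is linear. Let $\iota\in\Gamma_2$ be the
exchange of the two coordinates. We have to show that
$\varphi(\iota)=\psi(\iota)$. One of $\la,\mu$ has at most one box. Call the
other one $\nu$.

Apply Lemma~\ref{jacquet}(ii) with $k=2$. Only two representations $\rho$
occur. They are the trivial and the Steinberg representation, twisted by
$\eta\circ\det$ if $\nu=\mu$. A split $g$ with square eigenvalues gives
$\gamma_A=1$, and the two characters take the values $1,1$ there. An
elliptic $g$ with square determinant gives $\gamma_A=\iota$, and the values
are $1,-1$. Hence
$$
Y^{\la,\mu}(1)+Y^{\la,\mu}(\iota)\equiv 2K_\nu \bmod 4,
$$
where $K_\nu$ is the Kostka number of shape $\nu$ and weight $(2,2)$ or
$(2,2,1)$. As $Y^{\la,\mu}(1)=\pm1$, we have $\varphi(\iota)=1$ if and only
if $K_\nu$ is odd. On the other hand $\psi(\iota)$ is given by
Lemma~\ref{wreath}(iii). The possible $\nu$ are listed below.
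$$
\begin{array}{c|cccc|cccc}
\nu&(4)&(3,1)&(2,1^2)&(1^4)&(5)&(3,2)&(2^2,1)&(1^5)\\ \hline
K_\nu&1&1&0&0&1&2&1&0\\
X^{\la,\mu}(1)&1&-1&-1&1&1&1&1&1\\
X^{\la,\mu}(\iota)&1&-1&1&-1&1&-1&1&-1
\end{array}
$$
The last two rows agree exactly when $K_\nu$ is odd, so
$\varphi(\iota)=\psi(\iota)$.
\end{proof}

\subsection{Proof of Theorem~\ref{count}}\label{pf-count}

For large $q$ the formula follows from~\eqref{withY} and
Proposition~\ref{XY}. In particular $\Xi_n(\gamma;q)$ is an integer for all
large odd prime powers $q$. It is a quotient of an integral polynomial by
the monic polynomial $D_\gamma$. The remainder of the division must then
vanish, so $\Xi_n(\gamma;q)\in\Z[q]$.

Now let $q$ be any odd prime power. Choose $M$ such that all $z_i$ lie in
$\F_{q^M}$, and let $r=1+jM$ with $j\geq0$. Then $z^{q^r}=z^q$. The case
already proved gives, for all large $j$,
$$
|V_p(\F_{q^r})|=\Avg_{\gamma z=z^q}\ \Xi_n(\gamma;q^r).
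$$
By the rationality of the zeta function, the left side is a finite linear
combination of sequences $j\mapsto\alpha^j$ with $\alpha\neq0$. So is the
right side. Two such combinations that agree for large $j$ agree for all
$j$, and we take $j=0$. \qed

\subsection{Proof of Theorem~\ref{geom}}\label{pf-geom}

(i) Let $R\subset\C$ be the ring generated by $1/2$, the $z_i^{\pm1}$, and
the inverses of the non-zero coordinates of $\gamma z-z$ for all
$\gamma\in\Gamma_m$. The equations of $V_p$ are defined over $R$. Under any
homomorphism $R\to\F_q$ the image of $z$ is rational and has stabilizer
$\Gamma_z$. By Theorem~\ref{count} the corresponding fibre has
$\Avg_{\gamma\in\Gamma_z}\Xi_n(\gamma;q)$ points. So $V_p$ has polynomial
count. By Katz's theorem~\cite[Appendix]{HRV} its counting polynomial is its
$E$-polynomial.

\medskip
(ii) We have $c(\la,\mu)\leq N$, with equality only for a single row. Now
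$X^{(n),\emptyset}=1$. The function $X^{\emptyset,(n)}$ is zero for odd $n$,
and for even $n$ it is the linear character $\alpha(\gamma)=\prod_ja_j$.
Hence $\Xi_n(\gamma;q)$ has degree at most $N-m$, and its coefficient in
that degree is $1$ for odd $n$ and $1+\alpha(\gamma)$ for even $n$.

Let $n$ be even. The group $\Gamma_m$ acts through $\alpha$ on
$\prod_i(z_i+z_i^{-1})$, and the square of this product is $p(-1)$. So
$\alpha$ is trivial on $\Gamma_z$ if $p(-1)\neq0$. If $p(-1)=0$, then
$z_i^2=-1$ for some $i$, and $z_i\mapsto-z_i^{-1}$ is an element of
$\Gamma_z$ with $\alpha=-1$.

For every $n$, the polynomial $E(V_p;q)$ therefore has degree $N-m$. Its
leading coefficient is $1$ if $p(-1)=0$ and $2$ otherwise. These numbers are
the dimension of $V_p$ and the number of its components of that dimension.
Since $V_p$ is cut out by $m$ equations in an affine space of dimension $N$,
it has no smaller components and is a complete intersection. If
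$p(-1)\neq0$, the identity $p_S(-1)=\Pf(S-S^\tp)^2$ splits $V_p$ into two
disjoint closed subsets. They are exchanged by congruence with
$\diag(-1,1,\dots,1)$, so they are the two components.

\medskip
(iii) Here $\Gamma_z$ is trivial, and the formula follows from~\eqref{X1}.
Transposing a partition of $k$ changes the sign of $c(\la)$ and multiplies
$\chi^\la(w_0)$ by $(-1)^{\lfloor k/2\rfloor}$. Thus
$Z_k(q^{-1})=(-1)^{\lfloor k/2\rfloor}Z_k(q)$, which gives
$q^{N-m}E_n(q^{-1})=E_n(q)$.

\medskip
(iv) Put $q=\exp(2\beta)$. The sum of all transpositions acts by $c(\la)$ in
the representation of $S_k$ indexed by $\la$. So for $w\in S_k$ we have
\begin{equation}\label{hurwitz}
\sum_{|\la|=k}f^\la\chi^\la(w)\,q^{c(\la)/2}
=k!\sum_{r\geq0}H_r(w)\frac{\beta^r}{r!},
\end{equation}
where $H_r(w)$ is the number of factorizations of $w$ into $r$
transpositions.

If $z_i^4\neq1$ for all $i$, every cycle of an element $\gamma\in\Gamma_z$
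has $a_j=s_j=1$. By Lemma~\ref{wreath}(iii) and~\eqref{hurwitz}, the sum
in~\eqref{Xi} vanishes at $q=1$ to order at least $\sum_j(2k_j-1)$. The
order of vanishing of $D_\gamma$ is the number of cycles. Hence
$\Xi_n(\gamma;1)=0$ unless $\gamma=1$.

Finally, $w_0\in S_k$ has $\lfloor k/2\rfloor!$ shortest factorizations. So
$Z_k=k!\,\beta^{\lfloor k/2\rfloor}+\cdots$, while $q-1=2\beta+\cdots$. We
obtain
$$
\Xi_n(1;1)=E_n(1)=\frac1{2^m}\sum_{h=0}^m\binom n{2h}\binom mh
(n-2h)!\,(2h)!=n!.
$$
The Euler characteristic is $E(V_p;1)$, which by (i) equals
$n!/|\Gamma_z|$. \qed

\end{document}
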